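\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cut}[1]{\lVert#1\rVert_\square}
\newcommand{\sz}[1]{[\![#1]\!]}
\newcommand{\bA}{{\bm{A}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}

\title{Which graphs can be counted in graphs with few copies of $K_{s,s}$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

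\begin{document}

\begin{abstract}
Sparse counting lemmas usually require a pseudorandom host graph. We determine the graphs $F$ for which upper bounds on subgraph counts, with arbitrary constant factors, are enough: they are exactly the graphs of girth at least five. If such an $F$ is $d$-degenerate, then a bound on the density of $K_{d+2,d+2}$ alone gives a one-sided counting lemma, and $d+2$ cannot in general be replaced by $d-1$. In particular, every $(s-2)$-degenerate graph of girth at least five has a counting lemma and a removal lemma in $K_{s,t}$-free graphs. This addresses a question of Conlon, Fox, Sudakov and Zhao. We also characterize the graphs for which a counting conjecture of Bollob\'as and Riordan is true.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The regularity method rests on two tools. A regularity lemma approximates a large graph by an object of bounded complexity, and a counting lemma says that this approximation predicts the number of copies of a small graph $F$. The first tool has useful sparse analogues~\cite{Koh97,Sco11}. The second fails for general sparse graphs, and a basic problem is to find hypotheses that restore it.

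The standard hypotheses ask for a good deal of randomness. There are counting lemmas for subgraphs of random graphs~\cite{CGSS14}, of strongly jumbled graphs~\cite{CFZ14}, and of graphs in which many subgraph counts are asymptotically those of a random graph~\cite{CFZ15}. Closer to our setting, Kohayakawa, R\"odl and Sissokho~\cite{KRS04} counted $d$-degenerate triangle-free graphs of maximum degree $\Delta$ at densities $p\gg n^{-1/\min\{2d,\Delta\}}$. They assume upper bounds on all the relevant common neighborhoods, and also that almost all pairs of vertices have codegree $(1+o(1))p^2n$.

Extremal problems rarely supply asymptotic information of this kind. What they supply is an upper bound that is correct up to a constant factor. Bollob\'as and Riordan~\cite[Section 5]{BR09} conjectured that such bounds suffice, in the sense that if all normalized subgraph densities of a graph sequence stay bounded, then convergence in the cut metric implies convergence of these densities to the predicted values. They proved results of this type for certain subdivisions, but Sah, Sawhney, Tidor and Zhao~\cite{SSTZ} showed that the conjecture fails for triangles.

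Conlon, Fox, Sudakov and Zhao~\cite{CFSZ21} discovered that an upper bound on the density of $C_4$ gives a one-sided counting lemma for $C_5$, with applications to hypergraph girth and to Sidon sets. Pascadi~\cite{Pas} extended this to longer cycles (see also~\cite{Zha26}). In~\cite{CFSZ22}, Conlon, Fox, Sudakov and Zhao built a recursive family of graphs that can be counted in $C_4$-free graphs. They showed that every such graph has girth at least five and suggested that it must also have $2$-density less than $2$. They then asked what happens when another bipartite graph is forbidden, noting that extensions of their arguments beyond $K_{2,t}$ are not obvious. Both lines of work lead to the following question.

\begin{question}[Main question, informal]\label{que:main}
Which graphs $F$ have a counting lemma that assumes only upper bounds on subgraph counts, and which upper bounds are needed?
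\end{question}

To state our answer, let $V$ be a finite set, with all integrals taken with respect to the uniform probability measure unless another measure is shown. A \emph{kernel} is a symmetric function $g\colon V\times V\to[0,\infty)$. The main example is $g=p^{-1}1_G$, where $G$ is a graph whose density has order $p$. For a family $\bA=(A_v)_{v\in V(F)}$ of subsets of $V$, put
\[
t^\bA(F,g)=\int\prod_{uv\in E(F)}g(x_u,x_v)\prod_{v\in V(F)}1_{A_v}(x_v)\,dx,
\]
and omit $\bA$ if every $A_v$ is $V$. The \emph{cut norm} $\cut{f}$ of a function $f\colon X\times Y\to\RR$ is the maximum of $\abs{\int_{A\times B}f}$ over $A\subseteq X$ and $B\subseteq Y$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Forests have infinite girth.

\begin{theorem}\label{thm:main}
Let $s\ge2$ and let $F$ be an $(s-2)$-degenerate graph. The following are equivalent.
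\begin{enumerate}[(a)]
\item $F$ has girth at least five.
\item For all $C,\epsilon>0$ there is $\delta>0$ such that, whenever $g$ and $h$ are kernels with
\[
t(K_{s,s},g)\le C,\qquad h\le1,\qquad \cut{g-h}\le\delta,
\]
we have $t^\bA(F,g)\ge t^\bA(F,h)-\epsilon$ for every $\bA$.
\end{enumerate}
\end{theorem}

The substance is the implication from (a) to (b). Note that $s$ depends only on the degeneracy of $F$, and not on its order or maximum degree. This dependence is optimal up to an additive constant, since (b) fails for some $(s+1)$-degenerate graphs of girth at least five (Example~\ref{ex:dense}). If $F$ has a cycle of length $3$ or $4$, then even upper bounds on the densities of all graphs do not help (Example~\ref{ex:girth}).

The next definition is that of~\cite{CFSZ22} when $s=t=2$. Throughout, $t\ge s\ge2$.

\begin{definition}\label{def:countable}
A graph $F$ is \emph{countable in $K_{s,t}$-free graphs} if for every $\epsilon>0$ there is $\delta>0$ with the following property. If $G$ is an $n$-vertex $K_{s,t}$-free graph, $g=n^{1/s}1_G$, and $h\le1$ is a kernel with $\cut{g-h}\le\delta$, then $t^\bA(F,g)\ge t^\bA(F,h)-\epsilon$ for every $\bA$.
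\end{definition}

\begin{corollary}\label{cor:countable}
Every $(s-2)$-degenerate graph of girth at least five is countable in $K_{s,t}$-free graphs.
\end{corollary}

\begin{proof}
Write $N(\cdot)$ for the common neighborhood. Since $a^s\le s^s(1+\binom as)$ for all integers $a\ge0$,
\[
n^s\,t(K_{s,s},g)=\sum_{x\in V^s}\abs{N(x)}^s\le s^s\Big(n^s+\sum_{T\subseteq V,\ \abs T=s}\abs{N(T)}^s\Big)\le s^s(1+t^s)n^s.
\]
So Theorem~\ref{thm:main} applies.
\end{proof}

Using the same inequality a second time shows that it is enough for $G$ to have $O(n^s)$ copies of $K_{s,s}$. As in~\cite{CFSZ21,CFSZ22}, counting leads to removal.

\begin{corollary}[Sparse removal lemma in $K_{s,t}$-free graphs]\label{cor:removal}
Let $F$ be an $(s-2)$-degenerate graph of girth at least five, or any other graph that is countable in $K_{s,t}$-free graphs. From every $n$-vertex $K_{s,t}$-free graph with $o(n^{\abs{V(F)}-\abs{E(F)}/s})$ copies of $F$, one can delete $o(n^{2-1/s})$ edges so that $F$ has no homomorphism to the remaining graph.
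\end{corollary}

For example, if $F$ is bipartite, $C_4$-free and $d$-degenerate, then $\operatorname{ex}(n,\{F,K_{s,t}\})=o(n^{2-1/s})$ for all $s\ge d+2$. The bound $\operatorname{ex}(n,F)=O(n^{2-1/(4d)})$ of Alon, Krivelevich and Sudakov~\cite{AKS03} gives this for $s>4d$.

Let us describe the proof of Theorem~\ref{thm:main}. We embed $F$ one vertex at a time. In a pseudorandom host, one would show that regularity is inherited by neighborhoods, as in~\cite{CFZ14}. Under our hypothesis this is false, since even typical codegrees can differ from their predicted values by constant factors. We leave these fluctuations in place and show that they are uncorrelated. When a vertex $y$ is embedded, each later neighbor $z$ of $y$ contributes a fluctuation, which is a function of the images of $y$ and of the embedded neighbors of $z$. Because $F$ has girth at least five, different fluctuations share only the variable $y$. We regularize these functions, which are dense objects, and remove their variables one at a time, starting with the one embedded last. Each step needs control only of the neighborhood of a single edge or vertex of $F$, and this is what keeps $s$ close to the degeneracy.

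Two ideas are borrowed. Integrating out a vertex to obtain a dense function is the densification of Conlon, Fox and Zhao~\cite{CFZ14,CFZ15}. Truncating at rapidly increasing thresholds, which is harmless for lower bounds, comes from~\cite{CFSZ21,CFSZ22}.

\section{Countable graphs}\label{sec:countable}

For graphs of bounded degree, a much shorter argument gives two further counting lemmas. The proofs are in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:degree}
Let $F$ have girth at least five and maximum degree $\Delta\ge1$.
\begin{enumerate}[(a)]
\item If $g$ and $h$ are kernels with $t(K_{2\Delta,2\Delta},g)\le C$ and $t(K_{2\Delta,2\Delta},h)\le C$, then, for every $\bA$,
\[
\abs{t^\bA(F,g)-t^\bA(F,h)}=O_{F,C}\big(\cut{g-h}^{1/6}\big).
\]
This holds for kernels on any probability space.
\item If $\Delta\le s$, then $F$ is countable in $K_{s,t}$-free graphs.
\end{enumerate}
\end{theorem}

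Part (a) gives a two-sided counting lemma in $K_{s,t}$-free graphs whenever $s\ge2\Delta$. For $s=2$, part (b) recovers the countability of cycles of length at least five~\cite{CFSZ21,CFSZ22}. For $s=3$, it shows that the Petersen and dodecahedral graphs, which were singled out in~\cite{CFSZ22} as test cases for $C_4$-free hosts, are countable in $K_{3,t}$-free graphs.

We now turn to the obstructions. The first is a variant of the tensor power construction of~\cite{SSTZ}.

\begin{example}[Short cycles]\label{ex:girth}
Let $\Omega=\{\pm1\}^k$ and $\lambda=k^{-1/4}$, where $k\to\infty$. For $\sigma\in\{0,\pm1\}$, define a kernel on $\Omega$ by
\[
g_\sigma(x,y)=\prod_{i=1}^k(1+\sigma\lambda x_iy_i).
\]
Its eigenvalue on the character indexed by $S\subseteq[k]$ is $(\sigma\lambda)^{\abs S}$, so $\cut{g_\sigma-1}\le\lambda$. If each edge $e$ of a graph $H$ carries the kernel $g_{\sigma_e}$, then the integral of the product of these kernels is
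\begin{equation}\label{eq:tensor}
\Big(\sum_{E}\lambda^{\abs E}\prod_{e\in E}\sigma_e\Big)^k,
\end{equation}
where $E$ runs over the subsets of $E(H)$ in which all degrees are even. In particular, $t(H,g_{-1})$ tends to $0$ if $H$ has a triangle, and otherwise tends to $e^{j}$, where $j$ is the number of $4$-cycles in $H$.

Now suppose that $F$ has $m$ vertices and a shortest cycle of length $\ell\in\{3,4\}$. Set $\sigma_{uv}=-1$ on one edge of this cycle, $\sigma_{uv}=1$ on its other edges, and $\sigma_{uv}=0$ for all other pairs $u,v\in V(F)$. Define a kernel on $V(F)\times\Omega$ by $g((u,x),(v,y))=g_{\sigma_{uv}}(x,y)$. Then $\cut{g-1}\le\lambda$. However the vertices of a graph $H$ are assigned to $V(F)$, the triangles of $H$ contribute nonpositive terms to \eqref{eq:tensor}. Hence $t(H,g)\le(1+2^{\abs{E(H)}}/k)^k$, which is bounded for every $H$. But, with $A_v=\{v\}\times\Omega$,
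\[
t^\bA(F,g)=m^{-m}(1-\lambda^\ell)^k\le e^{-1}m^{-m},\qquad\text{while}\qquad t^\bA(F,1)=m^{-m}.
\]
This proves that (b) implies (a) in Theorem~\ref{thm:main}.

These kernels can be replaced by graphs. For each $k$, take $p=1/\norm g_\infty$, blow up the vertex set to a sufficiently large size $n$, and include each pair $xy$ independently with probability $pg(x,y)$. The normalized graph then approximates $g$ in the cut norm and in any prescribed finite set of densities, and we may arrange that $p=n^{-o(1)}$.
\end{example}

Theorem~\ref{thm:degree}(a) and the kernels $g_{-1}$ determine exactly how much of the counting conjecture of Bollob\'as and Riordan is true.

\begin{corollary}\label{cor:BR}
A graph $F$ has girth at least five if and only if the following holds. Whenever the normalized graphs $g_n=p_n^{-1}1_{G_n}$ converge in the cut metric to a bounded kernel $W$ on $[0,1]$, and $\sup_nt(H,g_n)<\infty$ for every graph $H$, we have $t(F,g_n)\to t(F,W)$.
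\end{corollary}

The second obstruction is density. We will use the sparse weak regularity lemma of~\cite[Section 2]{CFSZ21}. For a partition $\cP$ of $V$, let $g_\cP$ be obtained by averaging $g$ over each \emph{block}, that is, each product of two parts.

\begin{lemma}[\cite{CFSZ21}]\label{lem:reg}
For every kernel $g$ and every $\delta>0$, there is a partition $\cP$ with at most $2^{32\norm g_1/\delta^2}$ parts such that $\cut{(g-g_\cP)1_{g_\cP\le1}}\le\delta$.
\end{lemma}

\begin{proposition}\label{prop:density}
Let $t>(s-1)!$ and let $F$ have girth at least five. If $F$ is countable in $K_{s,t}$-free graphs, then every subgraph $F'$ of $F$ with at least three vertices satisfies
\[
\abs{E(F')}-1<s(\abs{V(F')}-2).
\]
\end{proposition}

For $s=t=2$, this is the condition $\abs{E(F')}\le2\abs{V(F')}-4$ that was proposed on heuristic grounds in~\cite{CFSZ22}.

\begin{proof}
We use randomly shifted norm graphs. For a large prime $q$, let $\Gamma$ be the group $\FF_{q^{s-1}}\times\FF_q^*$, written additively, and let $S=\{(X,\operatorname{Nm}X):X\ne0\}$, where $\operatorname{Nm}$ is the norm to $\FF_q$. Put $N=\abs\Gamma\sim q^s$ and $\pi=\abs S/N\sim1/q$. Alon, R\'onyai and Szab\'o~\cite{ARS99} showed that, for distinct $a_1,\dots,a_s\in\Gamma$, at most $(s-1)!$ elements $b$ satisfy $a_i+b\in S$ for all $i$. (This is immediate for $s=2$.) The nontrivial character sums over $S$ are Gauss sums and have modulus at most $q^{(s-1)/2}=o(\abs S)$. So, for all $A,B\subseteq\Gamma$,
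\begin{equation}\label{eq:mixing}
\abs{\{(a,b)\in A\times B:a+b\in S\}}=\pi\abs A\abs B+o(\pi N^2).
\end{equation}

Suppose that $F'$ violates the stated inequality, and fix $\rho>0$ small in terms of $F$ and $s$. Independently choose a uniform shift $\gamma_{uv}\in\Gamma$ for each edge $uv$ of $F$ and a $\rho$-random set $U_v\subseteq\Gamma$ for each vertex $v$. Let $A_v$ consist of the pairs $(v,a)$ with $a\in U_v$ such that
\begin{equation}\label{eq:conflict}
a+\gamma_{uv}\notin U_w+\gamma_{uw}\quad\text{for every path $vuw$ in $F$}.
\end{equation}
For each edge $uv$, join $(u,a)\in A_u$ to $(v,b)\in A_v$ if $a+b+\gamma_{uv}\in S$.

This graph is $K_{s,t}$-free. Indeed, let $T$ be a set of $s$ vertices with a common neighbor. If all its common neighbors lie in one class $A_u$, then the elements $a+\gamma_{uv}$ with $(v,a)\in T$ are distinct by \eqref{eq:conflict}, so there are at most $(s-1)!$ common neighbors. Otherwise $T$ lies in one class $A_v$, because $F$ is $C_4$-free. Its common neighbors $(u,b)$ then give distinct elements $b+\gamma_{uv}$ by \eqref{eq:conflict}, and the same bound follows.

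With high probability, $\rho N/2\le\abs{A_v}\le2\rho N$ for all $v$. The expected number of copies of $F'$ with each vertex in its own class is at most $(\rho N)^{\abs{V(F')}}\pi^{\abs{E(F')}}\le(1+o(1))\rho^3\pi N^2$. Fix an outcome with these class sizes and at most $3\rho^3\pi N^2$ such copies, and delete an edge from each copy. Let $G$ be the resulting graph, $n$ its order and $g=n^{1/s}1_G$. Then $t^\bA(F,g)=0$.

The number $\kappa=\pi n^{1/s}$ is at most $1/2$ and is bounded away from zero as $q\to\infty$. Fix $\delta>0$ and take $\cP$ from Lemma~\ref{lem:reg}. By \eqref{eq:mixing}, the integral of $g-\kappa$ over each block is at most $o(1)$. Hence the blocks with $g_\cP>1$ carry mass $o(1)$, and $h=\min\{g_\cP,\kappa\}$ satisfies $\cut{g-h}\le\delta+o(1)$. If $\delta$ is small and $q$ is large, then $h/\kappa\le1$ has average at least $1-13\rho$ on $A_u\times A_v$ for each edge $uv$. Therefore
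\[
t^\bA(F,h)\ge(1-13\rho\abs{E(F)})\,\kappa^{\abs{E(F)}}\prod_v\frac{\abs{A_v}}n.
\]
This is at least a positive constant independent of $\delta$, so $F$ is not countable.
\end{proof}

\begin{example}\label{ex:dense}
Let $F$ be the incidence graph of the points and axis-parallel lines of the grid $[s+1]^{s(s+1)}$. It is bipartite and $C_4$-free, and listing the points first shows that it is $(s+1)$-degenerate. There are $s$ times as many lines as points, so $\abs{E(F)}=s\abs{V(F)}$. By Proposition~\ref{prop:density}, $F$ is not countable in $K_{s,t}$-free graphs for $t>(s-1)!$. Thus $s-2$ cannot be replaced by $s+1$ in Theorem~\ref{thm:main} or Corollary~\ref{cor:countable}.
\end{example}

\section{Notation and setup}\label{sec:setup}

Fix an $(s-2)$-degenerate graph $F$ of girth at least five. Label its vertices by $[m]$ so that each has at most $s-2$ earlier neighbors. To prove Theorem~\ref{thm:main}(b), it suffices to consider a sequence of instances $(V,g,h,\bA)$ with $t(K_{s,s},g)\le C$, $h\le1$ and $\cut{g-h}\to0$, and to show that $t^\bA(F,g)\ge t^\bA(F,h)-o(1)$. We suppress the index of the sequence, and all parameters that we choose are independent of it. We assume that $C\ge1$.

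\subsection*{Trimming high-degree vertices}
Let $\delta=\cut{g-h}$ and let $S=\{a:\int g(a,b)\,db>2\}$ have measure $\sigma$. Then $2\sigma\le\int_{S\times V}g\le\sigma+\delta$, so $\int_{S\times V}g\le2\delta$. Setting $g$ to zero on all pairs that meet $S$ changes it by at most $4\delta$ in $L^1$ and increases no density. We may therefore assume that
\begin{equation}\label{eq:degree}
\int g(a,b)\,db\le2\qquad\text{for all }a\in V.
\end{equation}

\subsection*{Standard facts}
Applying H\"older's inequality once on each side of $K_{s,s}$ gives
\begin{equation}\label{eq:holder}
t(H,g)\le t(K_{s,s},g)^{\abs{E(H)}/s^2}\le C\qquad\text{for every subgraph $H$ of $K_{s,s}$.}
\end{equation}
By linearity, the cut norm is unchanged if the sets in its definition are replaced by $[0,1]$-valued weight functions. The weak regularity lemma of Frieze and Kannan~\cite{FK99} says that every $\phi\colon V\times V\to[-1,1]$ has a partition $\cP$ into at most $L(\tau)$ parts with $\cut{\phi-\phi_\cP}\le\tau$.

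Write $\abs\mu$ for the total mass of a measure $\mu$. For measures $\mu,\mu'$ on $V$ and $\theta\colon V\times V\to[-1,1]$, let
\[
\langle\theta\rangle_{\mu,\mu'}=\int\Big(\int\theta(b,a)\theta(b',a)\,d\mu'(a)\Big)^2d\mu(b)\,d\mu(b').
\]
This is a signed count of $4$-cycles, so the two sides play symmetric roles. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:box}
\Big\lvert\int\theta(b,a)\beta(b)\gamma(a)\,d\mu(b)\,d\mu'(a)\Big\rvert^4\le\abs\mu^2\abs{\mu'}^2\langle\theta\rangle_{\mu,\mu'}\qquad\text{if }\abs\beta,\abs\gamma\le1.
\end{equation}
Conversely, if $\mu$ and $\mu'$ are at most the uniform measure, then fixing one edge of the $4$-cycle shows that $\langle\theta\rangle_{\mu,\mu'}\le4\cut\theta$.

\subsection*{Partial embeddings}
For $I\subseteq[m]$, write $x_I=(x_v)_{v\in I}\in V^I$. For $0\le j<v$, let $P_v^j=N_F(v)\cap[j]$. Once $x_{[j]}$ has been chosen, the candidates for $x_v$ are described by the measure
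\[
d\mu_v^j(a)=1_{A_v}(a)\prod_{u\in P_v^j}g(x_u,a)\,da.
\]
The degrees and codegrees into this measure are
\[
D_v^j(b)=\int g(a,b)\,d\mu_v^j(a),\qquad K_v^j(b,b')=\int g(a,b)g(a,b')\,d\mu_v^j(a).
\]
Call $x_{[j]}$ \emph{$M$-good} if $\abs{\mu_v^j}\le M$ for all $v>j$ and
\begin{equation}\label{eq:good}
\int K_v^j(b,b')^r\,d\mu_u^j(b)\,d\mu_u^j(b')\le M
\end{equation}
for all ordered pairs of adjacent vertices $u,v>j$ and all integers $1\le r\le s-\abs{P_u^j}$. This range always includes $r=1$ and $r=2$.

Each quantity in this definition has average at most $C$ over uniformly random $x_{[j]}$. Indeed, the average of the left side of \eqref{eq:good} is at most the density of a bipartite graph with sides of sizes $2+\abs{P_v^j}\le s$ and $r+\abs{P_u^j}\le s$, and the average of $\abs{\mu_v^j}$ is at most the density of a star with at most $s-2$ edges. So \eqref{eq:holder} applies. In particular, the empty tuple is $C$-good.

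We will choose constants $M_0=C,M_1,\dots,M_m$ in turn. Let $\nu_0=\nu_0^+$ be the unit mass on the empty tuple, and define measures on $V^{[j]}$ by
\[
d\nu_j^+(x_{[j]})=d\mu_j^{j-1}(x_j)\,d\nu_{j-1}(x_{[j-1]}),\qquad d\nu_j=1[x_{[j]}\text{ is $M_j$-good}]\,d\nu_j^+.
\]
Finally, let
\[
\Phi_j(x_{[j]})=\int\prod_{uv\in E(F):\,u,v>j}h(x_u,x_v)\prod_{v>j}d\mu_v^j(x_v).
\]
This counts the extensions of $x_{[j]}$ when $h$ is used on the edges with no embedded endpoint.

\begin{proposition}\label{prop:step}
Let $y\in[m]$ and $\epsilon>0$, and suppose that $M_0,\dots,M_{y-1}$ have been chosen. Then $M_y$ can be chosen so that
\[
\int\Phi_y\,d\nu_y\ge\int\Phi_{y-1}\,d\nu_{y-1}-\epsilon-o(1).
\]
\end{proposition}

We have $\Phi_0=t^\bA(F,h)$ and $\int\Phi_m\,d\nu_m=\abs{\nu_m}\le t^\bA(F,g)$. Since $\epsilon$ is arbitrary, $m$ applications of Proposition~\ref{prop:step} prove Theorem~\ref{thm:main}.

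\section{Counting lemma proofs}\label{sec:proofs}

Until Proposition~\ref{prop:step} is proved, we fix $y$ and $M_0,\dots,M_{y-1}$. Implied constants may depend on these and on $F$, $s$ and $C$, but on nothing else unless indicated. The letter $c$ denotes a positive constant that depends only on $F$ and $s$ and may change from line to line. The parameters $\eta$ and $\tau$ lie in $(0,1]$. Note that $\abs{\nu_j^+}=O(1)$ for $j\le y$.

\subsection*{What is inherited}
Let $w\le y$, let $x_{[w-1]}$ lie in the support of $\nu_{w-1}$, and let $u,u'$ be later neighbors of $w$, possibly equal. Omitting the superscript $w-1$, we obtain from \eqref{eq:good} and the Cauchy--Schwarz inequality that
\begin{equation}\label{eq:L2}
\begin{gathered}
\int D_w^2\,d\mu_u=\int K_u\,d\mu_w\,d\mu_w=O(1),\\
\int K_w^2\,d\mu_u\,d\mu_{u'}=\int K_uK_{u'}\,d\mu_w\,d\mu_w=O(1).
\end{gathered}
\end{equation}

The next two lemmas use the same iteration. Let $0\le i<j\le y$ or $i=j=0$, and suppose that $Z_k\ge0$ is a function of $x_{[k]}$ for each $i\le k\le j$. If
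\begin{equation}\label{eq:one-step}
\int Z_w\,d\mu_w^{w-1}(x_w)=O(Z_{w-1}^{1/2})\quad\text{on the support of $\nu_{w-1}$, for all }i<w\le j,
\end{equation}
then the Cauchy--Schwarz inequality and the bound $\nu_w\le\nu_w^+$ give
\begin{equation}\label{eq:iterate}
\int Z_j\,d\nu_j^+=O\Big(\Big(\int Z_i\,d\nu_i\Big)^{2^{i-j}}\Big).
\end{equation}

Call $I\subseteq[m]$ \emph{scattered} if it is independent in $F$ and every vertex of $F$ has at most two later neighbors in $I$. As $F$ has girth at least five, every set $P_v^j$ is scattered. So is every subset of
\begin{equation}\label{eq:scattered}
\big((N_F(u)\cup N_F(v))\cap[j]\big)\setminus\{u,v\},\qquad\text{where }uv\in E(F)\text{ and }j\le\min\{u,v\}.
\end{equation}
Indeed, an edge inside this set would create a cycle of length $3$ or $4$. The vertices $u$ and $v$ have no later neighbors in it, and any other vertex has at most one neighbor in each of $N_F(u)$ and $N_F(v)$.

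Our first lemma says that rare events on scattered sets remain rare during the embedding.

\begin{lemma}\label{lem:rare}
Let $0\le i<j\le y$ or $i=j=0$. Let $I\subseteq[j]\setminus[i]$ be scattered and let $B$ be an event determined by $x_{[i]}$ and $x_I$. Then
\[
\nu_j^+(B)=O\Big(\Big(\int1_B\prod_{v\in I}d\mu_v^i(x_v)\,d\nu_i(x_{[i]})\Big)^c\Big).
\]
In particular, if $B\subseteq V^I$ has uniform measure at most $\eta$, then $\nu_j^+(B)=O(\eta^c)$.
\end{lemma}

\begin{proof}
Let $Z_k=\int1_B\prod_{v\in I,\,v>k}d\mu_v^k(x_v)$. For $k<j$, this is $O(1)$ on the support of $\nu_k$. We check \eqref{eq:one-step}. If $w\in I$, then its left side equals $Z_{w-1}$, because $I$ is independent. If $w\notin I$, then its left side equals
\[
\int1_B\,\kappa\prod_{v\in I,\,v>w}d\mu_v^{w-1}(x_v),
\]
where $\kappa$ is $\abs{\mu_w^{w-1}}$, $D_w^{w-1}(x_u)$ or $K_w^{w-1}(x_u,x_{u'})$, according as the set of later neighbors of $w$ in $I$ is $\emptyset$, $\{u\}$ or $\{u,u'\}$. This is $O(Z_{w-1}^{1/2})$ by \eqref{eq:L2} and the Cauchy--Schwarz inequality. Now apply \eqref{eq:iterate}. The last assertion is the case $i=0$.
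\end{proof}

Although regularity of $g$ need not be inherited, regularity of bounded functions is.

\begin{lemma}\label{lem:inherit}
Let $0\le j\le y$, let $u,v>j$ be distinct, and let $J\subseteq[j]$. Suppose that each vertex of $[j]$ has at most one neighbor in $\{u,v\}\cup J$, and that the vertices of $J$ have none. For each $x_J$, let $\theta_{x_J}\colon V\times V\to[-1,1]$ have cut norm at most $\tau$. Then
\[
\int\langle\theta_{x_J}\rangle_{\mu_u^j,\mu_v^j}\,d\nu_j^+=O(\tau^c).
\]
\end{lemma}

\begin{proof}
Let $Z_k=\int\langle\theta_{x_J}\rangle_{\mu_u^k,\mu_v^k}\prod_{z\in J,\,z>k}d\mu_z^k(x_z)$. Then $Z_0\le4\tau$, so it suffices to check \eqref{eq:one-step}. On the support of $\nu_{w-1}$, both $Z_{w-1}$ and its integrand are $O(1)$.

If $w\in J$, then the left side of \eqref{eq:one-step} equals $Z_{w-1}$. If $w\notin J$ has no later neighbor in $\{u,v\}\cup J$, then it equals $\abs{\mu_w^{w-1}}Z_{w-1}$. If $w$ has a later neighbor $z\in J$, then it is obtained by inserting the factor $D_w^{w-1}(x_z)$ into the integral defining $Z_{w-1}$. If $w$ is adjacent to $u$, write $Z_{w-1}$ as the integral of the bounded nonnegative function
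\[
\Big(\int\theta_{x_J}(b,a)\theta_{x_J}(b',a)\,d\mu_v^{w-1}(a)\Big)^2
\]
over $b$, $b'$ and the remaining variables in $J$. The left side of \eqref{eq:one-step} is then obtained by inserting the factor $K_w^{w-1}(b,b')$. The case in which $w$ is adjacent to $v$ is symmetric. In these last three cases, \eqref{eq:L2} and the Cauchy--Schwarz inequality give the bound $O(Z_{w-1}^{1/2})$.
\end{proof}

\subsection*{Fluctuations are uncorrelated}
Write $\nu=\nu_{y-1}$ and $\mu=\mu_y^{y-1}$. We measure the size of a function $X$ of $x_{[y-1]}$ by
\[
\sz X=\int\min\{\abs X,1\}\,d\nu.
\]
This is subadditive, and $\sz{RX}\le R\sz X$ for $R\ge1$. For a function on $V\times V^Q$, all norms refer to the uniform measure, and the cut norm refers to the two factors $V$ and $V^Q$.

\begin{lemma}\label{lem:errors}
Let $z$ be a later neighbor of $y$.
\begin{enumerate}[(a)]
\item Let $Q\subseteq P_z^{y-1}$ and let $\xi\colon V\times V^Q\to\RR$ satisfy $\norm\xi_1\le\eta$. Then $X=\int\abs{\xi(b,x_Q)}\,d\mu(b)$ satisfies $\sz X=O(\eta^c)$.
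\item Let $q\in P_z^{y-1}$ and $J\subseteq P_z^{q-1}$. For each $x_J$, let $\theta_{x_J}\colon V\times V\to[-1,1]$ have cut norm at most $\tau$, and let $\rho\colon V\times V^{[q-1]}\to[-1,1]$ be arbitrary. Then
\[
X=\int\theta_{x_J}(b,x_q)\rho(b,x_{[q-1]})\,d\mu(b)
\]
satisfies $\sz X=O(\tau^c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $X$ depends only on $x_I$, where $I$ is the disjoint union of $P_y^{y-1}$ and $Q$. This set is scattered by \eqref{eq:scattered}. By \eqref{eq:degree}, the uniform average of $X$ is at most $2^s\eta$. So the event $X>\eta^{1/2}$ has uniform measure $O(\eta^{1/2})$, and Lemma~\ref{lem:rare} applies.

(b) The difficulty is that $\mu$ depends on vertices embedded after $q$. Let $I$ be the set of neighbors $w$ of $y$ with $q<w<y$. Since $q$ is not adjacent to $y$,
\[
d\mu(b)=\prod_{w\in I}g(x_w,b)\,d\mu_y^{q-1}(b).
\]
Thus $X$ depends only on $x_{[q-1]}$ and $x_{I\cup\{q\}}$, and $I\cup\{q\}$ is scattered by \eqref{eq:scattered}. Fix $x_{[q-1]}$ in the support of $\nu_{q-1}$ and put
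\[
\Theta(b,b')=\int\theta_{x_J}(b,a)\theta_{x_J}(b',a)\,d\mu_q^{q-1}(a)=O(1).
\]
Expanding the square gives
\begin{equation}\label{eq:lookahead}
\int X^2\prod_{w\in I\cup\{q\}}d\mu_w^{q-1}(x_w)\le\int\abs\Theta\prod_{w\in I}K_w^{q-1}\,d\mu_y^{q-1}\,d\mu_y^{q-1}.
\end{equation}
Let $r=\abs I+2$. Then $r\le s-\abs{P_y^{q-1}}$, because $y$ has at most $s-2$ earlier neighbors. Apply H\"older's inequality to the $r$ functions $1$, $\abs\Theta$ and $K_w^{q-1}$ with $w\in I$. By \eqref{eq:good} and the bound $\abs\Theta^r=O(\Theta^2)$, the right side of \eqref{eq:lookahead} is
\[
O\Big(\langle\theta_{x_J}\rangle_{\mu_y^{q-1},\mu_q^{q-1}}^{1/r}\Big).
\]
The set $\{y,q\}\cup J$ lies in $N_F(z)$, so it is independent and no vertex other than $z$ has two neighbors in it. By Lemma~\ref{lem:inherit} with $j=q-1$ and H\"older's inequality, the integral of \eqref{eq:lookahead} against $\nu_{q-1}$ is therefore $O(\tau^{c_0})$ for some $c_0=c_0(F,s)>0$. Now apply Markov's inequality and Lemma~\ref{lem:rare}, with $i=q-1$ and $j=y-1$, to the event $\abs X>\tau^{c_0/4}$.
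\end{proof}

Let $z_1,\dots,z_k$ be the later neighbors of $y$. The sets $P_{z_l}^{y-1}$ are pairwise disjoint, since $F$ has no $4$-cycle. The following lemma is the main step.

\begin{lemma}\label{lem:star}
For each $l\in[k]$, let $Q_l\subseteq P_{z_l}^{y-1}$ and $\phi_l\colon V\times V^{Q_l}\to\RR$. Suppose that, for some index $r$, we have $\cut{\phi_r}=o(1)$, and that $\norm{\phi_r}_2$ and all $\norm{\phi_l}_\infty$ with $l\ne r$ are bounded along the sequence. Then
\[
X=\int\prod_{l=1}^k\phi_l(b,x_{Q_l})\,d\mu(b)
\]
satisfies $\sz X=o(1)$.
\end{lemma}

\begin{proof}
We use induction on $\sum_l\abs{Q_l}$. By scaling, we may assume that the bounded norms are all at most $1$. If $Q_r$ is empty, then $\norm{\phi_r}_1\le2\cut{\phi_r}=o(1)$, and Lemma~\ref{lem:errors}(a) completes the proof. Otherwise, let $q$ be the largest vertex in $\bigcup_lQ_l$, let $i$ be the unique index with $q\in Q_i$, and put $J=Q_i\setminus\{q\}$.

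Fix a large $R$ and a small $\tau>0$. Write $\phi_r=\phi'+\phi''$, where $\phi'=\phi_r1_{\abs{\phi_r}\le R}$, so that $\norm{\phi''}_1\le1/R$. Let $\tilde\phi=\phi_i$ if $i\ne r$ and $\tilde\phi=\phi'/R$ if $i=r$. For each $x_J$, apply the weak regularity lemma with parameter $\tau$ to the slice $(b,x_q)\mapsto\tilde\phi(b,x_q,x_J)$. This gives a partition $U_1,\dots,U_L$ of $V$ that depends on $x_J$, where $L=L(\tau)$ and empty parts are allowed.

Define a linear operator $T$ on functions of $(b,x_q,x_J)$ as follows. If the part containing $x_q$ has measure at least $\tau/L$, then $T$ averages $x_q$ over this part. Otherwise, it returns zero. The operator $T$ is a contraction in $L^1$ and in $L^\infty$. Averaging one variable of a slice does not increase the cut norm and fixes functions that are constant on blocks, while the small parts have total measure at most $\tau$. Hence every slice of $\tilde\phi-T\tilde\phi$ is bounded by $2$ and has cut norm at most $3\tau$.

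Let $X_T$ be obtained from $X$ by applying $T$ to the $i$th factor. The difference $X-X_T$ is linear in $\phi_r$, so it splits as $X'+X''$ according to $\phi_r=\phi'+\phi''$. The integrand of $X''$ is at most $2\abs{\phi''}$ in absolute value if $i\ne r$, and at most $\abs{\phi''-T\phi''}$ if $i=r$. So $\sz{X''}=O(R^{-c})$ by Lemma~\ref{lem:errors}(a). The integrand of $X'$ is $R(\tilde\phi-T\tilde\phi)\rho$, where $\abs\rho\le1$. By the choice of $q$, the function $\rho$ depends only on $b$ and $x_{[q-1]}$. So $\sz{X'}=O(R\tau^c)$ by Lemma~\ref{lem:errors}(b).

Finally, $X_T=\sum_{j=1}^L1[x_q\in U_j]X_j$, where $X_j$ is obtained from $X$ by replacing $\phi_i$ with
\[
\phi_{i,j}(b,x_J)=\int\phi_i(b,a,x_J)\gamma_j(a,x_J)\,da
\]
for some function $\gamma_j$ with values in $[0,L/\tau]$. The $L^\infty$, $L^2$ and cut norms of $\phi_{i,j}$ are at most $L/\tau$ times those of $\phi_i$. Since $\phi_{i,j}$ has one variable fewer, induction gives $\sz{X_j}=o(1)$. Altogether, $\sz X=O(R^{-c}+R\tau^c)+o(1)$. The first term can be made arbitrarily small by choosing $R$ and then $\tau$.
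\end{proof}

\subsection*{Embedding one vertex}
\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $Q_l=P_{z_l}^{y-1}$ and $\psi_l(x_y,x_{Q_l})=\abs{\mu_{z_l}^y}$. By \eqref{eq:holder}, both $\psi_l$ and $\abs{\mu_{z_l}^{y-1}}$ have $L^2$ norm at most $C^{1/2}$ with respect to the uniform measure. We will choose constants in the order $R_1,\dots,R_k,\tau,M_y$, with each $R_l\ge C$. Let $h'=h_\cP$, where $\cP$ has at most $L(\tau)$ parts and $\cut{h-h'}\le\tau$.

For $0\le r\le k$, let $E_r$ be the event that $\psi_l\le R_l$ for all $l\le r$, and define
\begin{align*}
\Lambda_r(x_{[y]})&=\int\prod_{l\le r}g(x_y,x_{z_l})\prod_{l>r}h(x_y,x_{z_l})\prod_{uv\in E(F):\,u,v>y}h'(x_u,x_v)\prod_{v>y}d\mu_v^{y-1}(x_v),\\
H_r(x_{[y-1]})&=\int1_{E_r}\Lambda_r\,d\mu(x_y).
\end{align*}
On the support of $\nu$, we have $0\le H_r=O(R_1\cdots R_r)$.

\medskip
\emph{Step I. Replacing $h$ by $g$ on the edges at $y$.}
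For $r\in[k]$, write $H_r-H_{r-1}=X-Y$, where
\[
X=\int1_{E_{r-1}}(\Lambda_r-\Lambda_{r-1})\,d\mu,\qquad Y=\int1_{E_{r-1}\setminus E_r}\Lambda_r\,d\mu.
\]
We have $Y=O(R_1\cdots R_{r-1})\int\psi_r1_{\psi_r>R_r}\,d\mu$ and $\norm{\psi_r1_{\psi_r>R_r}}_1\le C/R_r$. So Lemma~\ref{lem:errors}(a) gives $\sz Y=O(R_1\cdots R_{r-1}R_r^{-c})$.

To bound $X$, split it into at most $L(\tau)^m$ terms according to the part $U_v\in\cP$ that contains $x_v$, for each $v>y$. In each term the factors $h'$ are constant, so the integral over these $x_v$ factorizes. On the support of $\nu$, the term is therefore a bounded function of $x_{[y-1]}$ times $\int\prod_l\phi_l(b,x_{Q_l})\,d\mu(b)$, where
\[
\phi_l(b,x_{Q_l})=
\begin{cases}
1[\psi_l(b,x_{Q_l})\le R_l]\int_{U_{z_l}}g(b,a)\,d\mu_{z_l}^{y-1}(a)&\text{if }l<r,\\[4pt]
\int_{U_{z_r}}(g-h)(b,a)\,d\mu_{z_r}^{y-1}(a)&\text{if }l=r,\\[4pt]
1[\abs{\mu_{z_l}^{y-1}}\le M_{y-1}]\int_{U_{z_l}}h(b,a)\,d\mu_{z_l}^{y-1}(a)&\text{if }l>r.
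\end{cases}
\]
The functions $\phi_l$ with $l\ne r$ are bounded, and $\norm{\phi_r}_2\le2C^{1/2}$. For $A\subseteq V$ and $B\subseteq V^{Q_r}$, we have $\int_{A\times B}\phi_r=\int(g-h)(b,a)1_A(b)\gamma(a)\,db\,da$, where
\[
\gamma(a)=1_{U_{z_r}\cap A_{z_r}}(a)\int_B\prod_{u\in Q_r}g(x_u,a)\,dx_{Q_r}
\]
lies in $[0,2^s]$ by \eqref{eq:degree}. Hence $\cut{\phi_r}\le2^s\cut{g-h}=o(1)$, and Lemma~\ref{lem:star} gives $\sz X=o(1)$.

Since $H_{r-1}-H_r\le H_{r-1}=O(R_1\cdots R_{r-1})$, it follows that
\[
\int(H_{r-1}-H_r)\,d\nu\le O(R_1\cdots R_{r-1})\sz{X-Y}=O\big((R_1\cdots R_{r-1})^2R_r^{-c}\big)+o(1).
\]
The implied constant does not depend on $\tau$. We can therefore choose $R_1,\dots,R_k$ in turn so that, for every fixed $\tau$,
\begin{equation}\label{eq:stepI}
\int H_k\,d\nu\ge\int H_0\,d\nu-\epsilon/3-o(1).
\end{equation}

\medskip
\emph{Step II. Replacing $h'$ by $h$.}
If $h'$ is replaced by $h$, then $H_0$ becomes $\Phi_{y-1}$ and $\Lambda_k$ becomes $\Phi_y$. Make this replacement one edge $uv$ at a time. With all variables other than $x_u$ and $x_v$ fixed, the other factors $h$ and $h'$ act as $[0,1]$-valued weights on $x_u$ and on $x_v$. By \eqref{eq:box}, each replacement changes $H_0$ and $1_{E_k}\Lambda_k$ by
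\[
O\Big(\langle h-h'\rangle_{\mu_u^{y-1},\mu_v^{y-1}}^{1/4}\Big)\qquad\text{and}\qquad O_{R_1,\dots,R_k}\Big(\langle h-h'\rangle_{\mu_u^y,\mu_v^y}^{1/4}\Big),
\]
respectively. Here $x_{[y-1]}$ lies in the support of $\nu$, so all the masses $\abs{\mu_w^y}$ with $w>y$ are bounded on $E_k$. As $u$ and $v$ have no common neighbor, Lemma~\ref{lem:inherit} applies with $J=\emptyset$ and $j\in\{y-1,y\}$. So, for small enough $\tau$,
\begin{equation}\label{eq:stepII}
\Big\lvert\int H_0\,d\nu-\int\Phi_{y-1}\,d\nu\Big\rvert+\Big\lvert\int H_k\,d\nu-\int1_{E_k}\Phi_y\,d\nu_y^+\Big\rvert\le\epsilon/3.
\end{equation}

\medskip
\emph{Step III. Discarding bad partial embeddings.}
Each quantity in the definition of a good tuple $x_{[y]}$ has uniform average at most $C$. It depends only on the variables in a scattered set, namely $P_v^y$ or $P_u^y\cup P_v^y$. By Markov's inequality and Lemma~\ref{lem:rare}, the tuples that are not $M_y$-good have $\nu_y^+$-measure $O(M_y^{-c})$. Since $1_{E_k}\Phi_y=O(R_1\cdots R_k)$ on the support of $\nu_y^+$, a sufficiently large $M_y$ gives
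\[
\int\Phi_y\,d\nu_y\ge\int1_{E_k}\Phi_y\,d\nu_y^+-\epsilon/3.
\]
Together with \eqref{eq:stepI} and \eqref{eq:stepII}, this proves the proposition, and hence Theorem~\ref{thm:main}.
\end{proof}

\subsection*{Graphs of bounded degree}
We now drop the conventions above. We will use the reverse Sidorenko inequality of Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} in the following form. If $H$ is triangle-free with maximum degree at most $r$, and each edge $uv$ of $H$ carries a kernel $g_{uv}$ on a probability space, then
\begin{equation}\label{eq:reverse}
\int\prod_{uv\in E(H)}g_{uv}(x_u,x_v)\,dx\le\prod_{uv\in E(H)}t(K_{r,r},g_{uv})^{1/r^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $f=g-h$, $\delta=\cut f$ and $m=\abs{V(F)}$. By telescoping, $t^\bA(F,g)-t^\bA(F,h)$ is a sum of $\abs{E(F)}$ terms. In each term one edge $uv$ carries $f$, and every other edge $e$ carries a kernel $g_e\in\{g,h\}$. Put $N_u=N_F(u)\setminus\{v\}$ and $N_v=N_F(v)\setminus\{u\}$. These sets are disjoint, and their union $I$ is independent.

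With each $x_w$ restricted to $A_w$, the term equals $\int W(x_I)\Psi(x_I)\,dx_I$. Here $\Psi$ is the integral over $x_u$ and $x_v$ of the factors on edges meeting $\{u,v\}$, and $W$ is the integral of the other factors over the variables outside $I\cup\{u,v\}$. So the term is at most $\norm W_2\norm\Psi_2$ in absolute value. Moreover,
\begin{equation}\label{eq:Psi}
\norm\Psi_2^2=\int f(a,b)f(a',b')Y_u(a,a')Y_v(b,b')\,da\,da'\,db\,db',
\end{equation}
where
\[
Y_u(a,a')=1_{A_u}(a)1_{A_u}(a')\prod_{w\in N_u}\int_{A_w}g_{uw}(a,x)g_{uw}(a',x)\,dx
\]
and $Y_v$ is defined in the same way. If $Y_u$ and $Y_v$ are replaced in \eqref{eq:Psi} by functions with values in $[0,R]$, then fixing $a'$ and $b'$ shows that the integral is at most $R^2\delta\norm f_1$.

(a) The quantity $\norm W_2^2$ is at most an integral over two copies of $F-u-v$ glued along $I$. This graph is triangle-free and has maximum degree at most $2\Delta$, so $\norm W_2=O(1)$ by \eqref{eq:reverse}. The region in which $Y_u,Y_v\le R$ contributes $O(R^2\delta)$ to \eqref{eq:Psi}. The rest contributes at most
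\[
R^{-1}\int(g+h)(a,b)\,(g+h)(a',b')\,(Y_u^2Y_v+Y_uY_v^2).
\]
This is $O(1/R)$ by \eqref{eq:reverse}, since the integral expands into integrals over bipartite graphs of maximum degree at most $2\Delta$. Taking $R=\delta^{-1/3}$ gives $\norm\Psi_2=O(\delta^{1/6})$.

(b) Let $g=p^{-1}1_G$ and $h$ be as in Definition~\ref{def:countable}, where $p=n^{-1/s}$. We may assume that $F$ has no isolated vertices. If $G$ has no edges, then $t(F,h)\le\int h\le\delta$ and we are done. Otherwise $\delta\ge(n^{1/s}-1)/n^2$, so we may assume that $n$ is large.

Fix $\eta>0$ and let $S$ be the set of vertices of degree less than $\eta pn$. Since $\int_{S\times V}h\le\eta+\delta$, removing $S$ from every $A_w$ lowers $t^\bA(F,h)$ by at most $m(\eta+\delta)$. For distinct vertices $x_1,\dots,x_j$ with $j\le s$, counting the ways to extend them to an $s$-set inside the neighborhood of a common neighbor gives
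\[
\abs{N(x_1,\dots,x_j)\setminus S}\binom{\lceil\eta pn\rceil-j}{s-j}\le t\binom n{s-j}.
\]
Hence
\begin{equation}\label{eq:codegree}
\int_{V\setminus S}\prod_{i=1}^jg(x_i,a)\,da=O(1),
\end{equation}
where implied constants now depend on $F$, $s$, $t$ and $\eta$. Next, assign each vertex of $V$ to a uniformly random vertex of $F$, and keep in $A_w$ only the vertices assigned to $w$. Each injective map survives with probability $m^{-m}$ and no other map survives, while non-injective maps contribute $O(1/n)$ to $t^\bA(F,h)$. It therefore suffices to prove that $t^\bA(F,g)-t^\bA(F,h)=O((\delta+p)^{1/2})$ when the $A_w$ are disjoint subsets of $V\setminus S$.

In this case, integrating out one vertex at a time with \eqref{eq:codegree} gives $W=O(1)$, since $\Delta\le s$. Also by \eqref{eq:codegree}, the functions $Y_u$ and $Y_v$ are $O(1)$ off the diagonal and $O(p^{1-s})=O(pn)$ on it. The region $a\ne a'$, $b\ne b'$ thus contributes $O(\delta)$ to \eqref{eq:Psi}. The region $a=a'$, $b\ne b'$ contributes
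\[
O(p)\int\Big(\int_{A_v}\abs{f(a,b)}\,db\Big)^2da=O(p),
\]
and likewise for $a\ne a'$, $b=b'$. The region $a=a'$, $b=b'$ contributes $O(p^2)\int f^2=O(p)$. Hence $\norm\Psi_2^2=O(\delta+p)$, as required.
\end{proof}

\section{From counting to removal}\label{sec:removal}

This deduction follows~\cite[Section 4]{CFSZ21}, and the treatment of dense blocks goes back to~\cite{AKSV14}. We use the weighted form of the dense removal lemma~\cite[Section 4]{CFSZ21}: for every $F$ and $\epsilon>0$ there is $\gamma>0$ such that, if $h\le1$ is a kernel on a probability space with $t(F,h)\le\gamma$, then some symmetric set $E$ of pairs satisfies $t(F,h1_E)=0$ and $\norm{h-h1_E}_1\le\epsilon$.

\begin{proof}[Proof of Corollary~\ref{cor:removal}]
Let $G$ be the given graph, $p=n^{-1/s}$ and $m=\abs{V(F)}$. Fix $\epsilon>0$, then a large $M$, and then a small $\delta$. Put $g=(Mp)^{-1}1_G$. Since $G$ has $O(pn^2)$ edges, Lemma~\ref{lem:reg} gives a partition $\cP$ with boundedly many parts.

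We first delete all edges in blocks with $g_\cP>1$. For a part $U$, let $W$ be the union of the parts that form such a block with $U$. If $W$ is nonempty, let $\rho=e(U,W)/(\abs U\abs W)>Mp$. If $\rho\abs U<2s$, then $e(U,W)\le2sn$. Otherwise, convexity gives $\abs W\binom{\rho\abs U}s\le t\binom{\abs U}s$. So $\abs W\rho^s\le2^st$, and
\[
e(U,W)\le2^st\rho^{1-s}\abs U\le2^stM^{1-s}pn\abs U.
\]
Summing over $U$, we delete at most $\epsilon pn^2$ edges if $M$ and $n$ are large. Call the remaining graph $G'$.

Let $h=g_\cP1_{g_\cP\le1}$, so that $\cut{(Mp)^{-1}1_{G'}-h}\le\delta$. Keep each edge of $G'$ independently with probability $1/M$. By Chernoff's inequality and a union bound over the $4^n$ pairs of vertex sets, some outcome $G''$ satisfies $\cut{p^{-1}1_{G''}-h}\le2\delta$. A random partition of $V$ gives disjoint sets $A_v$ with
\[
t^\bA(F,h)\ge m^{-m}t(F,h)-O(1/n).
\]
As these sets are disjoint, the hypothesis on $G$ gives $t^\bA(F,p^{-1}1_{G''})=o(1)$. Since $F$ is countable, $t(F,h)$ is therefore as small as we wish when $\delta$ is small and $n$ is large.

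Apply the weighted removal lemma to $h$ with parameter $\epsilon/M$, on the probability space whose points are the parts of $\cP$. Deleting the edges of $G'$ in the discarded blocks costs at most $\epsilon pn^2$ further edges. A homomorphism from $F$ to the remaining graph would give $t(F,h1_E)>0$, so there is none.
\end{proof}

\section{Concluding remarks}

\subsection*{The exact threshold}
Theorem~\ref{thm:main} and Example~\ref{ex:dense} leave open whether a bound on the density of $K_{s,s}$ suffices for all graphs of girth at least five with degeneracy $s-1$ or $s$. Our proof loses two because both \eqref{eq:L2} and \eqref{eq:lookahead} use two copies of a vertex. This loss matters most when $s$ is small. In particular, we do not find new countable graphs for $C_4$-free hosts, where our only contribution is Proposition~\ref{prop:density}.

\subsection*{Variations on the hypothesis}
The hosts in Example~\ref{ex:girth} have bounded $K_{s,s}$-density, but they are not $K_{s,t}$-free. Girth at least five is necessary for countability in $C_4$-free graphs~\cite{CFSZ22}. We have not shown that it is necessary in $K_{s,t}$-free graphs when $s$ is large, and it would be interesting to know whether triangles can be counted there.

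Our arguments also leave untouched the removal problem for $C_{2k}$-free graphs with $k\ge3$ (see~\cite{CFSZ22} and~\cite[Problem 4.7]{Con26}). The obstacle there is that no analogue of the bound on dense blocks in Section~\ref{sec:removal} is available.

\end{document}
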